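\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{idefn}{Definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cC{{\mathcal C}}
\newcommand\cP{{\mathcal P}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cS{{\mathcal S}}
\newcommand\al{\alpha}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\s{\sigma}
\newcommand\ssm{\smallsetminus}
\newcommand\ov{\overline}
\newcommand\bull{{\scriptscriptstyle \bullet}}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\HH}{\mathrm{H}}

\begin{document}

\title[The isotropic Giambelli formula by partial fractions]
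{The Giambelli formula for isotropic Grassmannians by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 14N15; Secondary 05E14, 14M15}

\begin{abstract}
  Buch, Kresch, and Tamvakis used raising operators to write the
  Schubert classes of a symplectic or odd orthogonal Grassmannian in
  terms of special classes.  We give a short proof of their formula
  and of its equivariant version.  The raising operator expression is
  an iterated residue.  At a torus fixed point, the poles created by
  the denominator of the operator all cancel, and partial fractions
  yield the values which characterize the Schubert class.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

On the Grassmannian of $m$-planes in $\C^N$, Giambelli \cite{G} found
that the Schubert class of a partition $\la$ is the determinant
$\det(c_{\la_i+j-i})$, whose entries are Chern classes of the
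universal quotient bundle.  On the Lagrangian Grassmannian, Pragacz
\cite{P} showed that the determinant must be replaced by a Pfaffian.
Buch, Kresch, and Tamvakis \cite{BKT2} discovered a formula for all
symplectic Grassmannians which has these two expressions as its
extreme cases.  We give here a short proof of their theorem.

Fix integers $0\leq k<n$ and put $m=n-k$.  Let $\IG=\IG(m,2n)$ be the
variety of $m$-planes in $\C^{2n}$ which are isotropic for a
symplectic form, and let $\cS$ and $\cQ$ be its tautological subbundle
and quotient bundle.  A partition $\la$ is {\em $k$-strict} if its
parts greater than $k$ are distinct.  We write $\ell(\la)$ for the
number of non-zero parts, set $\la_j=0$ for $j>\ell(\la)$, and define
\begin{gather*}
\cC=\cC(\la)=\{(i,j) \mid 1\leq i<j,\ \la_i+\la_j>2k+j-i\},\\
\ga_j=\#\{i \mid (i,j)\in\cC\}, \qquad p_j=n+k+j-\la_j-\ga_j.
\end{gather*}
Let $\cP(k,n)$ be the set of $k$-strict partitions with
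$\ell(\la)\leq m$ and $\la_1\leq n+k$, and fix a complete flag
$F_\bull$ in $\C^{2n}$ with $F_a^\perp=F_{2n-a}$.  The Schubert
varieties of $\IG$ are
\[
X_\la=\{\Sigma\in\IG \mid \dim(\Sigma\cap F_{p_j})\geq j
\ \text{ for } 1\leq j\leq \ell(\la)\}, \qquad \la\in\cP(k,n).
\]
Denote the class of $X_\la$ by $\s_\la\in\HH^{2|\la|}(\IG,\Z)$, and put
$\s_\la=0$ for $k$-strict $\la$ outside $\cP(k,n)$.  The special
Schubert classes $\s_r$ are the Chern classes $c_r=c_r(\cQ)$.

For an integer sequence $\al$ with finite support let
$c_\al=\prod_j c_{\al_j}$, where $c_0=1$ and $c_r=0$ for $r<0$.  For
$i<j$, the {\em raising operator} $R_{ij}$ adds $1$ to $\al_i$ and
subtracts $1$ from $\al_j$.  A power series in the $R_{ij}$ is applied
to $c_\al$ by letting each of its monomials act on the subscript
$\al$.

\begin{idefn}[\cite{BKT2}]
The operator attached to a $k$-strict partition $\la$ is
\[
R^\la=\prod_{i<j}(1-R_{ij})\prod_{(i,j)\in\cC(\la)}(1+R_{ij})^{-1}.
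\]
\end{idefn}

\begin{thm}[Buch, Kresch, and Tamvakis]
\label{mainthm}
The equality $\s_\la=R^\la c_\la$ holds in $\HH^*(\IG(n-k,2n),\Z)$ for
every $k$-strict partition $\la$.
\end{thm}

If $k=1$ and $\la=(3,1,1)$, for instance, then $\cC=\{(1,2)\}$ and
\[
\s_{311}=\frac{1-R_{12}}{1+R_{12}}\,(c_{311}-c_{410}-c_{320})
=c_3c_1^2-c_3c_2-c_4c_1.
\]

We prove the formula by lifting it to the equivariant cohomology ring
$\HH^*_T(\IG)$, where $T\subset\Sp_{2n}$ is a maximal torus which
preserves $F_\bull$.  Let $c^{(j)}_r$ be the component in
$\HH_T^{2r}(\IG)$ of $c^T(\cQ)/c^T(F_{p_j})$ if $1\leq p_j\leq 2n$,
and of $c^T(\cQ)$ otherwise.  Define
\[
\Theta_\la=R^\la\, c^{(1)}_{\la_1}c^{(2)}_{\la_2}\cdots
\ \in\ \HH_T^{2|\la|}(\IG),
\]
with the raising operators acting on the subscripts only.  The next
statement was conjectured by Wilson \cite{W} and first proved in
\cite{IM}; in this form it is \cite[Cor.\ 1]{TW}.

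\begin{thm}[Ikeda and Matsumura]
\label{eqthm}
If $\la\in\cP(k,n)$, then $[X_\la]^T=\Theta_\la$.
\end{thm}

The argument is as follows.  Replacing $R_{ij}$ by $t_i/t_j$ turns
$\Theta_\la$ into an iterated residue.  We restrict it to a $T$-fixed
point and evaluate it by partial fractions, one variable at a time.
The only feature not present in type A is a pole at $t_j=-t_i$ for
each $(i,j)\in\cC$.  But these pairs satisfy $p_i+p_j\leq 2n$, and
this inequality forces the numerator to vanish at $t_j=-t_i$ (Lemma
\ref{cancel}).  One then reads off that $\Theta_\la$ is zero at the
fixed points outside $X_\la$, and is the product of the normal weights
at the fixed point in the open cell of $X_\la$.  These values
characterize $[X_\la]^T$.

Three kinds of proofs of Theorem \ref{mainthm} have appeared before.
The original one \cite{BKT2} shows, by a rewriting algorithm and a
sign-reversing involution, that the expressions $R^\la c_\la$ obey the
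Pieri rule of \cite{BKT1}.  The proofs in \cite{IM, TW} follow the
double theta polynomials through a case analysis of the left divided
difference operators.  The most economical so far is that of Anderson
and Fulton \cite{AF1}, which extends a method of Kazarian; see
\cite{HIMN} for a parallel argument in $K$-theory.  There one builds a
tower of projective bundles, cuts out a locus in it by a sequence of
sections, converts the product of their Euler classes to raising
operator form, and pushes forward.  For this one must know that the
successive zero schemes, which can be singular when $k>0$, have the
expected codimension, and that the last of them maps birationally onto
$X_\la$.  The proof below involves no auxiliary variety and no
push-forward, and its only geometric computation is that of the normal
space to a Schubert cell at one point.  Nor does it use a
multiplication rule, divided differences, or the quadratic relations
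among the $c_r$.  It takes for granted only the cell decomposition of
$\IG$ and two textbook properties of equivariant classes, stated in
\S\ref{facts}.  We do not recover the more general degeneracy locus
formulas of \cite{AF1, HIMN}.

The general methods that we use are borrowed.  Recognizing a Schubert
class from its restrictions is the interpolation method, applied in
type A by Knutson and Tao \cite{KT} and by Feh\'er and Rim\'anyi
\cite{FR1}, and combined with residue formulas in \cite{FR2}.  Ikeda
\cite{I} and Ikeda and Naruse \cite{IN} treated the case $k=0$ by
localization, and Wilson established the vanishing property in the
determinantal case $\la_1\leq k$ (see \cite[\S 1]{IM}).  The passage
between raising operators, generating functions, and sums over
permutations is familiar from Hall--Littlewood functions
\cite[III.2]{M}, and the passage between such sums and iterated
residues from the work of B\'erczi and Szenes \cite{BS} and
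Zielenkiewicz \cite{Z}.  The cancellation in Lemma \ref{cancel}
reflects the inclusion $F_{p_j}\subset F_{p_i}^\perp$, which also
produces the denominator of $R^\la$ in \cite{AF1}.  What is new here,
to our knowledge, is the direct evaluation of $\Theta_\la$ at the fixed
points for an arbitrary $k$-strict $\la$.

Section \ref{prelims} contains three standard lemmas, with proofs.
The residue is computed in \S\ref{residues}, and the two theorems are
deduced in \S\ref{mainpf}.  In \S\ref{typeB} the same computation gives
the formula for odd orthogonal Grassmannians.

\section{Preliminary Results}
\label{prelims}

\subsection{}
We first describe $\cC$ in terms of the numbers $p_j$ (compare
\cite[\S 4]{BKT1} and \cite{IM}).

\begin{lemma}
\label{indices}
Let $\la$ be a $k$-strict partition.  Then $p_1<p_2<\cdots$, and a pair
$i<j$ belongs to $\cC$ if and only if $p_i+p_j\leq 2n$.
\end{lemma}
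\begin{proof}
Let $(i,j)\in\cC$.  Then $\la_i>k$, so if $i>1$ we have
$\la_{i-1}>\la_i$ and hence $(i-1,j)\in\cC$.  If $i<j-1$, then clearly
$(i,j-1)\in\cC$.  It follows that $\ga_i=i-1$ and $\ga_j\geq i$ when
$(i,j)\in\cC$, whereas $\ga_i,\ga_j\leq i-1$ for all other pairs
$i<j$.  Therefore
\[
p_i+p_j-2n=(2k+j-i-\la_i-\la_j)+(2i-\ga_i-\ga_j)
\]
is at most $-1+1$ in the first case and at least $0+2$ in the second.
It also follows that $\ga_{j+1}\leq\ga_j+1$, with equality only if
$(j,j+1)\in\cC$, in which case $\la_j>\la_{j+1}$.  Thus $\la_j+\ga_j$
is weakly decreasing in $j$, and $p_j$ is strictly increasing.
\end{proof}

\subsection{}
\label{facts}
The letters $a$ and $b$ will denote elements of $\{1,\ldots,2n\}$, and
$\ov{a}=2n+1-a$.  Choose a basis $e_1,\ldots,e_{2n}$ such that $F_a$ is
spanned by $e_1,\ldots,e_a$, and such that the form pairs $e_a$ with
$e_b$ to give $\pm1$ if $b=\ov{a}$ and $0$ otherwise.  Let
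$T\subset B\subset\Sp_{2n}$ be the diagonal and the upper triangular
subgroups.  Write $-u_a$ for the weight of $T$ on $e_a$, so that
\[
u_{\ov{a}}=-u_a \qquad\text{and}\qquad
\Lambda:=\HH_T^*(\mathrm{pt})=\Z[u_1,\ldots,u_n].
\]

An {\em index set} is a subset $I\subset\{1,\ldots,2n\}$ of size $m$
such that $a\in I$ implies $\ov{a}\notin I$.  The vectors $e_a$ for
$a\in I$ span a $T$-fixed point $\Sigma_I$ of $\IG$, and we write
$\xi|_I\in\Lambda$ for the restriction of $\xi\in\HH_T^*(\IG)$ to this
point.  The cell decomposition of $\IG$ takes the following form
\cite[\S 4]{BKT1}.  Each $B$-orbit contains exactly one $\Sigma_I$; the
map $\la\mapsto P(\la)=\{p_1,\ldots,p_m\}$ is a bijection from
$\cP(k,n)$ to the index sets; and $X_\la$ is the closure of the orbit
of $\Sigma_{P(\la)}$, which has codimension $|\la|$.  In particular,
\begin{equation}
\label{triangular}
\Sigma_{P(\mu)}\notin X_\la \qquad\text{if } \mu\neq\la
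\text{ and } |\mu|\leq|\la|.
\end{equation}

We need two basic properties of equivariant cohomology (see
\cite{AF2}).

\smallskip
\begin{itemize}
\item[(E1)] The classes $[X_\la]^T$ of the cell closures form a
  $\Lambda$-basis of $\HH_T^*(\IG)$.  The natural ring homomorphism
  $\HH_T^*(\IG)\to\HH^*(\IG,\Z)$ sends equivariant fundamental classes
  and Chern classes to the ordinary ones.

\item[(E2)] For a $T$-stable subvariety $X$, the restriction
  $[X]^T|_I$ is zero if $\Sigma_I\notin X$.  If $\Sigma_I$ is a smooth
  point of $X$, it is the product of the weights of the normal space
  to $X$ at that point.
\end{itemize}

\begin{lemma}
\label{normal}
Let $\la\in\cP(k,n)$ and $P=P(\la)$.  Then
\[
[X_\la]^T|_P=\prod_{j=1}^m\ \prod_b\,(u_{p_j}-u_b)\neq 0,
\]
where $b$ runs over
$\{b\notin P\mid b>p_j\}\ssm\{\ov{p_i}\mid (i,j)\in\cC\}$.
\end{lemma}
\begin{proof}
Let $\mathfrak{b}$ and $\mathfrak{p}$ be the stabilizers of $F_\bull$
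and $\Sigma_P$ in $\mathfrak{g}=\mathfrak{sp}_{2n}$.  The orbit of
$\Sigma_P$ is smooth and open in $X_\la$, and its normal space at
$\Sigma_P$ is $\mathfrak{g}/(\mathfrak{b}+\mathfrak{p})$.  By (E2), we
must multiply the roots whose root vectors lie in neither
$\mathfrak{b}$ nor $\mathfrak{p}$.

The roots are the differences $u_a-u_b$ with $a\neq b$, and the only
labels of such a root are $(a,b)$ and $(\ov{b},\ov{a})$.  Its root
vector sends $e_a$ to $e_b$ and $e_{\ov{b}}$ to $\pm e_{\ov{a}}$, and
kills the other basis vectors.  Hence the roots that we want are those
having a label $(p_j,b)$ with $b>p_j$ and $b\notin P$.  Two distinct
labels of this form name the same root exactly when they are
$(p_i,\ov{p_j})$ and $(p_j,\ov{p_i})$ with $i<j$ and $p_i+p_j\leq 2n$,
that is, with $(i,j)\in\cC$.  We discard the second label of each such
pair.
\end{proof}

\begin{lemma}
\label{unique}
If $\xi\in\HH_T^{2d}(\IG)$ and $\xi|_{P(\mu)}=0$ for all
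$\mu\in\cP(k,n)$ with $|\mu|\leq d$, then $\xi=0$.
\end{lemma}
\begin{proof}
By (E1) we have $\xi=\sum_{|\la|\leq d}f_\la\,[X_\la]^T$ with
$f_\la\in\Lambda$.  If $\xi\neq0$, choose $\mu$ with $f_\mu\neq0$ and
$|\mu|$ minimal.  Then (\ref{triangular}), (E2), and Lemma \ref{normal}
give $\xi|_{P(\mu)}=f_\mu\,[X_\mu]^T|_{P(\mu)}\neq0$, a contradiction.
\end{proof}

\section{The Residue Formula}
\label{residues}

\subsection{}
Fix a $k$-strict partition $\la$, and for each $j\geq1$ set
\[
\Phi_j=\Bigl(\sum_{r\geq0}c^{(j)}_r\,t_j^{\la_j-1-r}\Bigr)
\prod_{i<j}(1-t_i/t_j)\prod_{i\,:\,(i,j)\in\cC}(1+t_i/t_j)^{-1}.
\]
We expand $\Phi_j$ in decreasing powers of $t_j$, so that its
coefficients are {\em polynomials} in $t_1,\ldots,t_{j-1}$.  The
product $\Phi_1\cdots\Phi_d$ is then defined in the ring of iterated
Laurent series $\HH^*_T(\IG)((t_1^{-1}))\cdots((t_d^{-1}))$.  Let
$\Res_{t_j}$ extract the coefficient of $t_j^{-1}$, and for a series
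in $t_1,\ldots,t_d$ write $\Res=\Res_{t_1}\cdots\Res_{t_d}$.  We have
\begin{equation}
\label{thetares}
\Theta_\la=\Res(\Phi_1\cdots\Phi_d)\qquad\text{for every } d\geq\ell(\la).
\end{equation}
Indeed, $\Res$ sends $\prod_j\sum_r c_r^{(j)}t_j^{\al_j-1-r}$ to
$\prod_jc^{(j)}_{\al_j}$, and multiplying this series by $t_i/t_j$
changes $\al$ to $R_{ij}\al$.  A monomial in the $R_{ij}$ which involves
an index greater than $d$ contributes nothing to $\Theta_\la$, as it
makes the entry of $\la$ at its largest index negative.

\subsection{}
For the rest of this section, fix an index set $I$ and an integer $d$
such that $1\leq p_j\leq 2n$ for all $j\leq d$.  For these $j$, the
class $c^T(\cQ)/c^T(F_{p_j})=c^T(\C^{2n}/F_{p_j})/c^T(\cS)$ restricts
at $\Sigma_I$ to $\prod_{b>p_j}(1-u_b)/\prod_{b\in I}(1-u_b)$.  Since
$\la_j-1=(2n-p_j)-m+(j-1)-\ga_j$, we obtain
\begin{equation}
\label{phiI}
\Phi_j|_I=\frac{\prod_{b>p_j}(t_j-u_b)}{\prod_{b\in I}(t_j-u_b)}\cdot
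\frac{\prod_{i<j}(t_j-t_i)}{\prod_{i\,:\,(i,j)\in\cC}(t_j+t_i)}.
\end{equation}

\begin{defn}
A sequence of distinct elements $a_1,a_2,\ldots$ of $I$ is
{\em admissible} if $a_i\leq p_i$ for each $i$.  Given $j\leq d$ and an
admissible sequence $(a_1,\ldots,a_{j-1})$, put
\begin{align*}
N_j&=\{b\notin I\mid b>p_j\}\ssm\{\ov{a_i}\mid (i,j)\in\cC\},\\
D_j&=\{b\in I\mid b\leq p_j\}\ssm\{a_1,\ldots,a_{j-1}\}.
\end{align*}
\end{defn}

Thus $(a_1,\ldots,a_j)$ is admissible if and only if $a_j\in D_j$.  The
whole proof turns on the following observation.

\begin{lemma}
\label{cancel}
If $(a_1,\ldots,a_{j-1})$ is admissible, then the substitution
$t_i=u_{a_i}$ for $i<j$ transforms $\Phi_j|_I$ into
\[
\prod_{b\in N_j}(t_j-u_b)\Big/\prod_{b\in D_j}(t_j-u_b).
\]
\end{lemma}
\begin{proof}
In the first fraction of (\ref{phiI}), cancel the factors with $b\in I$
and $b>p_j$.  For $i<j$ we have $a_i\in I$ and $a_i\leq p_i<p_j$, so
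$t_j-t_i=t_j-u_{a_i}$ cancels one of the factors left in the
denominator.  For $(i,j)\in\cC$ we have $\ov{a_i}\notin I$ and, by Lemma
\ref{indices},
\[
\ov{a_i}\geq 2n+1-p_i>p_j,
\]
so $t_j+t_i=t_j-u_{\ov{a_i}}$ cancels one of the factors left in the
numerator.  No factor is used twice, because the $a_i$ are distinct.
\end{proof}

\begin{prop}
\label{resprop}
For every polynomial $G\in\Lambda[t_1,\ldots,t_d]$, we have
\[
\Res\bigl(G\cdot(\Phi_1\cdots\Phi_d)|_I\bigr)=
\sum G(u_{a_1},\ldots,u_{a_d})\prod_{j=1}^d
\frac{\prod_{b\in N_j}(u_{a_j}-u_b)}
{\prod_{b\in D_j\ssm\{a_j\}}(u_{a_j}-u_b)},
\]
summed over all admissible sequences $(a_1,\ldots,a_d)$.
\end{prop}
\begin{proof}
The elements $u_1,\ldots,u_{2n}$ of $\Lambda$ are distinct.  Hence for
any $f\in\Lambda[t]$ and any $D\subset\{1,\ldots,2n\}$, possibly empty,
the partial fraction decomposition gives
\begin{equation}
\label{partial}
\Res_t\frac{f(t)}{\prod_{b\in D}(t-u_b)}=
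\sum_{a\in D}\frac{f(u_a)}{\prod_{b\in D\ssm\{a\}}(u_a-u_b)}.
\end{equation}
We use induction on $d$, the case $d=0$ being trivial.  The coefficient
$G'=\Res_{t_d}(G\cdot\Phi_d|_I)$ is a polynomial in
$t_1,\ldots,t_{d-1}$, and the left hand side of the proposition equals
$\Res(G'\cdot(\Phi_1\cdots\Phi_{d-1})|_I)$.  If $(a_1,\ldots,a_{d-1})$
is admissible, then Lemma \ref{cancel} and (\ref{partial}) show that
\[
G'(u_{a_1},\ldots,u_{a_{d-1}})=\sum_{a_d\in D_d}
G(u_{a_1},\ldots,u_{a_d})\,
\frac{\prod_{b\in N_d}(u_{a_d}-u_b)}
{\prod_{b\in D_d\ssm\{a_d\}}(u_{a_d}-u_b)}.
\]
Now apply the induction hypothesis to $G'$.
\end{proof}

\begin{example}
On $\IG(3,8)$ take $\la=(3,1,1)$, so that $P(\la)=\{3,5,7\}$ and
$\cC=\{(1,2)\}$.  At $I=P(\la)$, the successive fractions of Lemma
\ref{cancel} are
\[
\frac{(t_1-u_4)(t_1-u_6)(t_1-u_8)}{t_1-u_3},\qquad
\frac{t_2-u_8}{t_2-u_5},\qquad \frac{t_3-u_8}{t_3-u_7},
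\]
and their residues multiply to give the product of the five normal
weights.  At $I=\{2,5,8\}$, which is a point outside $X_\la$, they are
\[
\frac{(t_1-u_4)(t_1-u_6)(t_1-u_7)}{t_1-u_2},\qquad
\frac{t_2-u_6}{t_2-u_5},\qquad 1.
\]
Here $t_2+t_1=t_2-u_7$ has cancelled from the second fraction.  The
third has no pole, so $\Theta_\la|_I=0$.
\end{example}

\section{Proof of Theorems \ref{mainthm} and \ref{eqthm}}
\label{mainpf}

\subsection{}
\label{inside}
Let $\la\in\cP(k,n)$.  By (\ref{thetares}), Proposition \ref{resprop}
with $d=m$ and $G=1$ computes $\Theta_\la|_I$ for every index set $I$.

If there is an admissible sequence $(a_1,\ldots,a_m)$, then
$\Sigma_I\cap F_{p_j}$ contains $e_{a_1},\ldots,e_{a_j}$ for each $j$,
so $\Sigma_I\in X_\la$.  Therefore $\Theta_\la|_I=0=[X_\la]^T|_I$
whenever $\Sigma_I\notin X_\la$.

If $I=P(\la)$, then we find successively that $D_j=\{p_j\}$ and
$a_j=p_j$ for $j=1,\ldots,m$.  The sum has a single term, and this term
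is the product in Lemma \ref{normal}.  Therefore
$\Theta_\la|_I=[X_\la]^T|_I$ in this case too.

By (\ref{triangular}), the two cases cover all $I=P(\mu)$ with
$|\mu|\leq|\la|$.  Lemma \ref{unique} gives $\Theta_\la-[X_\la]^T=0$,
which is Theorem \ref{eqthm}.  The map to ordinary cohomology sends
$[X_\la]^T$ to $\s_\la$ and each $c^{(j)}_r$ to $c_r$, since the bundles
$F_a$ are trivial.  Hence $\s_\la=R^\la c_\la$.

\subsection{}
It remains to see that $R^\la c_\la=0$ for a $k$-strict partition
$\la\notin\cP(k,n)$.  If $\la_1>n+k$, this holds because $\cQ$ has rank
$n+k$ and raising operators never decrease the first entry.  Otherwise
$\la_1\leq n+k$ and $\ell=\ell(\la)>m$, so that $p_1\geq1$ and
$p_{m+1}\leq 2n+1-\la_{m+1}\leq 2n$.  By (\ref{thetares}) we have
$\Theta_\la=\Res(G\,\Phi_1\cdots\Phi_{m+1})$, where
\[
G=\Res_{t_{m+2}}\cdots\Res_{t_\ell}(\Phi_{m+2}\cdots\Phi_\ell)
\]
is a polynomial in $t_1,\ldots,t_{m+1}$ (equal to $1$ if $\ell=m+1$).
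An index set $I$ has only $m$ elements, so it has no admissible
sequence of length $m+1$.  Proposition \ref{resprop}, applied to
$G|_I$, gives $\Theta_\la|_I=0$ for all $I$.  Thus $\Theta_\la=0$ by
Lemma \ref{unique}, and its image $R^\la c_\la$ vanishes as well.
Theorem \ref{mainthm} is proved.

\section{The Odd Orthogonal Grassmannian}
\label{typeB}

Give $\C^{2n+1}$ the ordered basis
$e_1,\ldots,e_n,e_0,e_{n+1},\ldots,e_{2n}$ and the symmetric form whose
only non-zero values on the basis are $(e_a,e_{\ov{a}})=(e_0,e_0)=1$.
Let $T$ fix $e_0$ and act on the other vectors as before.  On the
variety $\OG=\OG(m,2n+1)$ of isotropic $m$-planes, the orbits of the
upper triangular subgroup of $\SO_{2n+1}$ are again those of the points
$\Sigma_I$.  The Schubert variety $Y_\la$ indexed by $\la\in\cP(k,n)$ is
the closure of the orbit of $\Sigma_{P(\la)}$, and has codimension
$|\la|$ \cite[\S 4]{BKT1}.  Properties (\ref{triangular}), (E1), and
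(E2) continue to hold.  Let $c_r$ now denote the Chern classes of the
quotient bundle on $\OG$, and let $\ell_k(\la)=\#\{j\mid\la_j>k\}$.

\begin{thm}[Buch, Kresch, and Tamvakis]
If $\la\in\cP(k,n)$, then $2^{\ell_k(\la)}\,[Y_\la]=R^\la c_\la$ in
$\HH^*(\OG,\Z)$.
\end{thm}
\begin{proof}
Define $\Theta_\la\in\HH^*_T(\OG)$ as before, taking the $c^{(j)}_r$ for
$j\leq m$ to be the components of $\prod_{b>p_j}(1-u_b)/c^T(\cS)$.
This class lifts $R^\la c_\la$, and its restrictions $\Theta_\la|_I$ are
the same polynomials as on $\IG$.

The proof of Lemma \ref{normal} changes in one place.  The root vector
labelled $(a,\ov{a})$ now sends $e_a$ to $e_0$ and $e_0$ to
$-e_{\ov{a}}$, and its weight is $u_a$ instead of $2u_a$.  It
contributes to the normal space exactly when $a=p_j\leq n$ for some
$j$.  If $\la_j>k$, then $k$-strictness gives $\ga_j=j-1$ and
$p_j=n+k+1-\la_j\leq n$; if $\la_j\leq k$, then
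$p_j\geq n+k+1-\la_j>n$.  So exactly $\ell_k(\la)$ of the normal weights
are halved.  Lemma \ref{unique} and the argument of \S\ref{inside} now
give $\Theta_\la=2^{\ell_k(\la)}[Y_\la]^T$, and we pass to ordinary
cohomology.
\end{proof}

\end{document}
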